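# Strategyproofness in Tournaments: Tight Bounds on Discriminative Power

Claude

*Autonomous unpublished manuscript*

## Abstract

The standard tournament solutions that voters cannot manipulate select about half of the alternatives, or all of them, in a typical large tournament. Refinements such as the margin of victory have been proposed to obtain smaller winner sets. We determine how far any refinement can go while remaining group-strategyproof in the sense of Kelly: with $n$ alternatives, the optimal number of winners is $\Theta(\sqrt n\log n)$. We construct a group-strategyproof, monotonic refinement of the uncovered set that selects at most $5\sqrt n\ln n$ alternatives in almost all tournaments. Conversely, every group-strategyproof tournament solution selects $\Omega(\sqrt n\log n)$ alternatives in almost all tournaments.

## 1 Introduction

When an odd number of voters rank a set of alternatives, the pairwise majority comparisons form a tournament. A *tournament solution* chooses a set of winners from these comparisons. It is useful only if this set is reasonably small, and many classical solutions fail in this respect. The top cycle, the uncovered set, and the minimal covering set select every alternative in almost all large tournaments (Fey 2008; Scott and Fey 2012).

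Brill, Schmidt-Kraepelin, and Suksompong (2020, 2021) proposed to refine such solutions by the *margin of victory (MoV)*, the number of comparisons that must be reversed to remove a winner. In their experiments, only about two alternatives maximize the MoV with respect to the uncovered set. They suggested this set as a new tournament solution and left its axiomatic analysis open.

This raises a more general question: how much discriminative power can be gained without losing the properties that made the original solutions attractive? A central such property is that no group of voters benefits from misreporting, where sets of winners are compared as proposed by Kelly (1977). The three solutions above have this property (Brandt 2015). The most discriminating standard solution that has it is the bipartisan set, which still selects half of the alternatives on average. Can a strategyproof solution select a vanishing fraction? If so, how few winners suffice? Does the answer change if we also require monotonicity and Pareto optimality?

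We show that the optimal number of winners is $\Theta(\sqrt n\log n)$, with or without these additional axioms. In almost every tournament, our solution has a short description: it selects the $t\approx\frac12\log_2 n$ alternatives with the highest Copeland scores, together with every alternative that beats all $t$ of them. The matching lower bound uses no axiom other than group-strategyproofness and invariance under isomorphism. Table 1 summarizes the results.

| Solution | Group-strategyproof | Monotonic | Winners in almost all tournaments |
|---|:-:|:-:|:-:|
| Top cycle, uncovered set, minimal covering set | ✓ | ✓ | $n$ |
| Bipartisan set | ✓ | ✓ | $(\frac12+o(1))n$ |
| $\mathit{SH}$ (Theorems 8 and 9) | ✓ | ✓ | $\le 5\sqrt n\ln n$ |
| Any group-strategyproof solution (Theorem 11) | ✓ | not assumed | $>10^{-5}\sqrt n\ln n$ |

*Table 1: Discriminative power of group-strategyproof tournament solutions. The last two rows are new.*

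### 1.1 Related Work

The size of the bipartisan set in random tournaments follows from work of Fisher and Reeves (1995); see Scott and Fey (2012). The result closest to ours is due to Brandt, Brill, Seedig, and Suksompong (2018). They proved that no *stable* tournament solution is more discriminating than the bipartisan set. Stability is a consistency condition on adding and removing losers. Our results show that the barrier at $n/2$ does not extend to strategyproofness.

Brandt (2015) established the strategyproofness of the classical solutions in Table 1 and proposed identifying the inclusion-minimal strategyproof rules. Using SAT solving on small instances, Brandt and Geist (2016) showed that the bipartisan set is not inclusion-minimal. They also showed that no Pareto optimal tournament solution is strategyproof under Fishburn's stronger set extension. Brandt, Bullinger, and Lederer (2022) proved indecisiveness results for voters who may express ties. We are not aware of any earlier sublinear upper bound, or any unbounded lower bound, on the typical number of winners of a group-strategyproof tournament solution. Manipulation by the alternatives themselves, who may fix their matches, is a separate topic (Schneider, Schvartzman, and Weinberg 2017; Ding, Li, and Wang 2026).

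Several ingredients of our proofs come from elsewhere. Brandt (2015, Remark 5) observed that choice sets of size greater than $n/2+1$ prevent manipulation because they overlap. We force overlaps between much smaller sets, in the spirit of quorum systems (Maekawa 1985), using the domination property of random tournaments found by Erdős (1963). The first step of our lower bound adapts the information-theoretic proof of finite de Finetti theorems (Brandão and Harrow 2013; Berta, Gavalakis, and Kontoyiannis 2023). Later steps use the energy-increment argument familiar from regularity lemmas and the standard second-moment method for planted distributions.

## 2 Preliminaries

A *tournament* $T=(V,E)$ is an orientation of the complete graph on a set $V$ of $n$ *alternatives*. We write $x\succ_T y$, and say that $x$ *dominates* $y$, if $(x,y)\in E$. The number of alternatives that $x$ dominates is its *Copeland score* $\operatorname{outdeg}_T(x)$. A *common dominator* of $A\subseteq V$ is an alternative that dominates every member of $A$. The set of common dominators is denoted by $\overline D_T(A)$. We write $T-x$ for the tournament obtained by deleting $x$, and omit subscripts when the tournament is clear.

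In the *uniform random model*, all tournaments on $[n]=\{1,\dots,n\}$ are equally likely. An event holds *with high probability* if its probability tends to $1$ as $n\to\infty$.

### 2.1 Tournament Solutions

A *tournament solution* $S$ assigns to each tournament $T$ a nonempty set $S(T)\subseteq V$ and commutes with isomorphisms. It is *monotonic* if a winner remains a winner when one of its incoming edges is reversed. It *refines* $S'$ if $S(T)\subseteq S'(T)$ for all $T$.

An alternative $x$ *covers* $y\ne x$ if $x$ dominates everything that $y$ dominates. In that case $x\succ y$, and every dominator of $x$ also dominates $y$. The *uncovered set* $\mathit{UC}(T)$ consists of the alternatives that are not covered. These are exactly the alternatives that reach all others by paths of length at most two. Covering is transitive, so each covered alternative is covered by a member of $\mathit{UC}(T)$.

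The uncovered set is monotonic (Laslier 1997). Each of its refinements is *Condorcet-consistent*: an alternative that dominates all others is the unique winner. Each refinement is also *Pareto optimal*, since an alternative that all voters rank below another one is covered.

### 2.2 Strategyproofness

A *profile* consists of strict rankings of $V$ by an odd number of voters. It induces a tournament by pairwise majority. Following Kelly (1977), a voter *prefers* a set $Y$ to a set $X$ if $X\neq Y$ and she ranks $y$ above $x$ for all distinct $y\in Y$ and $x\in X$.

A *manipulation of $S$ from $T$ to $T'$* is a pair of distinct profiles on the same voters, inducing $T$ and $T'$, such that every voter whose ranking changes prefers $S(T')$ to $S(T)$ according to her first ranking. A solution is *group-strategyproof* if it admits no manipulation, for any odd number of voters. In particular, no single voter can manipulate it.

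**Proposition 1** (Brandt 2015, Theorem 1 and Remarks 1–3). *$\mathit{UC}$ is group-strategyproof. So is every monotonic solution with the strong superset property, meaning that deleting non-winners never changes the set of winners.*

Brandt states the claim about $\mathit{UC}$ for single voters, but his argument applies to groups. The minimal covering set falls under the second claim, refines $\mathit{UC}$, and is a singleton only if $\mathit{UC}$ is. Hence a manipulation of $\mathit{UC}$ would also be a manipulation of the minimal covering set.

## 3 Structural Results

In this section we express manipulability in terms of tournaments (Section 3.1) and identify sets that prevent it (Section 3.2). We then use these sets to define a monotonic solution (Section 3.3).

### 3.1 Compatibility

**Definition 2.** Let $T,T'$ be tournaments on $V$ and let $X,Y\subseteq V$. The pairs $(T,X)$ and $(T',Y)$ are *compatible* if there are no $x\in X$ and $y\in Y$ with $x\succ_T y$ and $y\succ_{T'}x$.

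The definition is symmetric in the two pairs.

**Lemma 3.** *Let $X=S(T)$ and $Y=S(T')$.*

*(a) If $S$ can be manipulated from $T$ to $T'$, then $(T,X)$ and $(T',Y)$ are compatible and $|X\cap Y|\le1$.*

*(b) If $(T,X)$ and $(T',Y)$ are compatible and $X\cap Y=\emptyset$, then $S$ can be manipulated from $T$ to $T'$.*

*Proof.* (a) For distinct $x\in X$ and $y\in Y$, every deviating voter initially ranks $y$ above $x$. The support of $x$ against $y$ can therefore only increase, which gives compatibility. If $X\cap Y$ had two members, a deviating voter would rank each above the other.

(b) Let $(a,b)$ be an edge of $T$ that is reversed in $T'$. By compatibility, we do not have both $a\in X$ and $b\in Y$. Hence some ranking places all of $Y$ above all of $X$ and places $a$ immediately above $b$. Create one such voter for each reversed edge. These voters form the coalition.

Add an arbitrary voter if necessary to make the total odd, so that all majority margins are odd. Two voters whose rankings agree on one pair and disagree on all others change just one margin, by $2$ (McGarvey 1953). Add such pairs of voters until every edge of $T$ has margin exactly $1$. If each coalition member now swaps her two adjacent alternatives, the majority tournament becomes $T'$. All members prefer $Y$ to $X$. ∎

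### 3.2 Shields

**Definition 4.** Let $t\ge1$. A set $X\subseteq V$ is a *$t$-shield* of $T$ if

- (S1) $X\supseteq L\cup\overline D(L)$ for some set $L$ of $t$ alternatives, and
- (S2) every set of at most $t+1$ alternatives has a common dominator in $X$.

A *shield* is a $t$-shield for some $t$.

**Lemma 5.** *Let $X$ be a shield of $T$, and let $Y$ be either a shield of $T'$ or $\mathit{UC}(T')$. If $(T,X)$ and $(T',Y)$ are compatible, then $|X\cap Y|\ge2$.*

*Proof.* Let $X$ be a $t$-shield, with $L$ as in (S1). We first show that $Y$ can be assumed to satisfy (S2) in $T'$ for the same $t$. If $Y$ is a $t'$-shield, we may assume $t\le t'$ by symmetry.

Suppose instead that $Y=\mathit{UC}(T')$. For each $v\in V$, choose $c(v)\in Y$ that equals $v$ or covers $v$ in $T'$. Let $|A|\le t+1$. Some $x\in X$ dominates all of $c(A)$ in $T$, and by compatibility also in $T'$. Then $c(x)$ dominates all of $c(A)$ in $T'$, and hence all of $A$. This proves (S2) for $Y$.

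Now choose $y_1\in Y\cap\overline D_{T'}(L)$ and $y_2\in Y\cap\overline D_{T'}(L\cup\{y_1\})$. These alternatives are distinct. Since $L\subseteq X$, compatibility gives $y_1,y_2\in\overline D_T(L)\subseteq X$. ∎

**Proposition 6.** *If $S(T)$ is a shield of $T$ or equals $\mathit{UC}(T)$ for every $T$, then $S$ is group-strategyproof.*

*Proof.* Lemmas 3(a) and 5 exclude manipulations in which either outcome is a shield. Proposition 1 excludes the others. ∎

### 3.3 A Monotonic Solution

We would like to select $L\cup\overline D(L)$, where $L$ consists of the alternatives with the highest Copeland scores, whenever this set is a shield. To obtain monotonicity, we exclude an alternative only for reasons that remain valid when it is weakened. For $n\ge2$, let
$$t=\left\lfloor\log_2\frac{\sqrt n}{2\ln n}\right\rfloor .$$

**Definition 7.** An alternative $x$ is *dismissed* in $T$ if $n\ge 2$, $t\ge1$, and there is a set $L\subseteq V\setminus\{x\}$ of size $t$ such that:

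- (D1) every $\ell\in L$ satisfies $\operatorname{outdeg}_{T-x}(\ell)>\operatorname{outdeg}_T(x)$, as well as $\operatorname{outdeg}_{T-x}(\ell)\ge\operatorname{outdeg}_{T-x}(w)+2$ for all $w\notin L\cup\{x\}$;
- (D2) some member of $L$ dominates $x$;
- (D3) every set of at most $2t+1$ alternatives has a common dominator other than $x$;
- (D4) every $w\ne x$ reaches each other alternative of $T$ by a path of length at most two that uses no edge leaving $x$.

The solution $\mathit{SH}$ selects the members of $\mathit{UC}(T)$ that are not dismissed.

**Theorem 8.** *$\mathit{SH}$ is a group-strategyproof and monotonic refinement of $\mathit{UC}$. In particular, it is Condorcet-consistent and Pareto optimal. It can be computed in time $n^{O(\log n)}$.*

*Proof.* If no alternative is dismissed, then $\mathit{SH}(T)=\mathit{UC}(T)$. Suppose that some $x$ is dismissed, with witness $L$.

By (D1), all members of $L$ have strictly higher scores in $T$ than all other alternatives. Thus every dismissed alternative has the same witness $L$. By (D2), no member of $L\cup\overline D(L)$ is dismissed, and by (D4) all of its members are uncovered. Hence $\mathit{SH}(T)$ is nonempty and satisfies (S1). If $|A|\le t+1$, then (D3) provides a common dominator of $A\cup L$. It lies in $\overline D(L)$, so (S2) holds as well. Proposition 6 now gives group-strategyproofness.

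For monotonicity, reverse an edge leaving a non-winner $x$. If $x$ was covered, it remains covered. If $x$ was dismissed, it remains dismissed: $T-x$ is unchanged, the score of $x$ falls, and all edges not leaving $x$ are preserved.

The definition is invariant under isomorphism. Condition (D3) can be checked in time $n^{O(t)}$, and everything else in polynomial time. ∎

Supersets of shields are shields, so every solution between $\mathit{SH}$ and $\mathit{UC}$ is group-strategyproof. For example, one may add all alternatives of maximum MoV with respect to $\mathit{UC}$.

## 4 Probabilistic Results

### 4.1 Upper Bounds

**Theorem 9.** *In the uniform random model, $|\mathit{SH}(T)|\le5\sqrt n\ln n$ with high probability.*

*Proof.* We show that each of the following events holds with high probability.

1. Every set of $2t+1$ alternatives has at least two common dominators.
2. Every alternative has at least two paths of length two to every other alternative.
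3. Every set of $t$ alternatives has at most $4.5\sqrt n\ln n$ common dominators.
4. The $t$-th and $(t+1)$-th highest scores differ by at least $3$.

The number of common dominators of a fixed $(2t+1)$-set is binomial with mean $\rho\ge(2-o(1))\ln^2n$. It is at most one with probability at most $(1+2\rho)e^{-\rho}$. There are at most $n^{\log_2n}\le e^{1.45\ln^2n}$ such sets, so event 1 follows by a union bound.

For events 2 and 3, the relevant counts are binomial with means $(n-2)/4$ and at most $4\sqrt n\ln n$, respectively. The Chernoff bound gives failure probability $e^{-\Omega(\sqrt n)}$ for each pair or set, and a union bound again suffices.

Event 4 follows from a standard argument on extreme degrees (cf. Bollobás 2001; Malinovsky 2026). Let $a=n/2+\sqrt{0.45\,n\ln n}$. By Stirling's formula, a binomial variable with $n-O(1)$ fair trials is at least $a-O(1)$ with probability $n^{-0.9+o(1)}$. It takes any particular value in this range with probability at most $n^{-1.4+o(1)}$.

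Two scores depend on only one common edge, and in opposite directions. The events $\operatorname{outdeg}(v)\ge a$ are therefore pairwise negatively correlated, and by Chebyshev's inequality more than $t$ of them occur with high probability. After their common edge is removed, two scores are independent. So the expected number of pairs of scores that are at least $a$ and differ by at most $2$ is at most $n^{2-0.9-1.4+o(1)}=o(1)$. This gives event 4.

Assume that all four events occur, and let $L$ consist of the $t$ highest-scoring alternatives. Every $x\notin L\cup\overline D(L)$ satisfies (D2). It satisfies (D1), (D3), and (D4) by events 4, 1, and 2. Hence $\mathit{SH}(T)=L\cup\overline D(L)$, and event 3 gives the bound. ∎

If $t$ is instead a fixed positive integer, the same proofs give a polynomial-time solution with the same axiomatic properties and $(2^{-t}+o(1))n$ winners.

Small shields also exist in the more general model of Saile and Suksompong (2020), which includes the Condorcet noise model. We prove the next result in Appendix A. We do not claim that its solution is monotonic.

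**Theorem 10.** *There is a group-strategyproof refinement $S$ of $\mathit{UC}$ with the following property. If the edges of $T$ are oriented independently and each orientation has probability at least $p=p(n)>0$, then $|S(T)|=O(\sqrt n\log n/p)$ with probability $1-o(1/n)$.*

### 4.2 A Matching Lower Bound

**Theorem 11.** *There is an $n_0$ such that the following holds for every group-strategyproof tournament solution $S$ and all $n\ge n_0$. If $k=\lfloor10^{-5}\sqrt n\ln n\rfloor$, then in the uniform random model*
$$\Pr[\,|S(T)|\le k\,]<e^{-k}.$$

Together with Theorem 10 for $p=1/2$, this also settles the average number of winners.

**Corollary 12.** *The minimum, over group-strategyproof solutions, of the average number of winners in tournaments of size $n$ is $\Theta(\sqrt n\log n)$.*

We first outline the proof. By Lemma 3(b), it suffices to orient the edges between two disjoint $k$-sets in such a way that each set contains all winners in some completion of the tournament. We record these edges in a $k\times k$ matrix. One set imposes conditions on the columns of the matrix, and the other on its rows.

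Naming $k$ winners reveals little about the other alternatives, so the column conditions can be met by independent, nearly uniform columns (Lemma 15). Such columns can be obtained from uniform ones by repairing a few bad columns (Lemma 16). Repairing the rows beforehand does no harm (Lemma 17); this is the step that determines the order $\sqrt n\log n$. Finally, the two repairs nearly commute (Lemma 18), so the resulting matrix meets both sets of conditions.

Let $\Omega=\{0,1\}^k$, ordered coordinatewise, and let $U$ be the uniform distribution on $\Omega$. An *up-set* is a subset of $\Omega$ that is closed under increasing coordinates. For $g:\Omega\to\mathbb R$ and $J\subseteq[k]$, let $g_J$ be the conditional expectation of $g$ under $U$ given the coordinates in $J$, and let $\|g\|^2=\mathbb E_Ug^2$. The Fourier coefficients $\hat g(A)$ satisfy $\|g_J\|^2=\sum_{A\subseteq J}\hat g(A)^2$. Entropy $H$ and relative entropy $\mathrm{KL}$ use natural logarithms. Two distributions are *close* if their total variation distance is $o(1)$.

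We use the following standard facts. For (a) and (b), see Boucheron, Lugosi, and Massart (2013). Part (c) is due to Strassen (1965). Part (d) is a case of Bonami's hypercontractive inequality (O'Donnell 2014, Chapter 9).

**Lemma 13.**

*(a) For distributions $P,P'$ on a finite set and any function $g$, we have $\mathbb E_Pg\le \mathrm{KL}(P\|P')+\ln\mathbb E_{P'}e^g$.*

*(b) The total variation distance between $P$ and $P'$ is at most $\sqrt{\mathrm{KL}(P\|P')/2}$.*

*(c) If $P(Z)\le P'(Z)$ for all up-sets $Z\subseteq\Omega$, then $c\sim P$ and $c'\sim P'$ can be coupled so that $c\le c'$.*

*(d) For $Q\subseteq\Omega$, we have $\sum_A3^{-|A|}\,\widehat{\mathbf 1_Q}(A)^2\le U(Q)^{3/2}$.*

For the rest of the section, assume for contradiction that
$$\Pr[\,|S(T)|\le k\,]\ge e^{-k}\tag{1}$$
for infinitely many $n$, where the group-strategyproof solution $S$ may depend on $n$. All asymptotics are along these $n$, and $n$ is assumed to be large. Set
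$$m=\lfloor n^{0.6}\rfloor,\qquad\lambda=\lceil n^{0.001}\rceil,\qquad b=\lambda^4,\qquad\delta=\frac{12k\ln n}{n}.$$
Note that $\delta=n^{-1/2+o(1)}$ and $k\delta=O(\ln^3n)=o(\lambda)$.

In a tournament on $[n]$, the *column* of an alternative $z>k$ is the vector $c(z)\in\Omega$ whose $i$-th entry is $1$ exactly if $z\succ i$. A list $c_1,c_2,\dots$ of vectors in $\Omega$ is *accepted* if there are a tournament $T$ on $[n]$ with $S(T)\subseteq[k]$ and distinct alternatives $z_1,z_2,\ldots>k$ with $c_j\le c(z_j)$ for all $j$. Acceptance is preserved by deleting, reordering, and decreasing vectors.

A $k\times k$ zero-one matrix $M$ is accepted if its list of columns is. Define $M^*$ by $M^*_{ji}=1-M_{ij}$, so that the columns of $M^*$ are the complemented rows of $M$.

**Lemma 14.** *The matrices $M$ and $M^*$ cannot both be accepted.*

*Proof.* If $M$ is accepted, relabeling gives a tournament $T$ with $S(T)\subseteq[k]$ in which $i\succ_Tk+j$ implies $M_{ij}=0$, for all $i,j\in[k]$. If $M^*$ is accepted, relabeling gives a tournament $T'$ with $S(T')\subseteq\{k+1,\dots,2k\}$ in which $k+j\succ_{T'}i$ implies $M_{ij}=1$. The pairs $(T,S(T))$ and $(T',S(T'))$ are then compatible, and the choice sets are disjoint. By Lemma 3(b), $S$ can be manipulated. ∎

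Call a subset of $\Omega$ *narrow* if membership in it depends on at most $k/\ln n$ coordinates.

**Lemma 15.** *There is a distribution $\mu$ on $\Omega$ such that:*

*(a) a list of $m$ independent samples from $\mu$ is accepted with high probability;*

*(b) $\mathrm{KL}(\mu\|U)\le\delta$;*

*(c) $\mu(Q)\ge U(Q)/2-44k/n$ for every narrow set $Q$.*

*Proof.* Draw $T$ uniformly subject to $|S(T)|\le k$, and extend $S(T)$ to a $k$-set $X$ by a fixed rule. Draw a uniformly random permutation $\pi$ of $[n]$ subject to $\pi([k])=X$. For $j\le n-k$, let $C_j\in\Omega$ have $i$-th entry $1$ exactly if $\pi(k+j)\succ\pi(i)$. The list $C_1,\dots,C_{n-k}$ is always accepted. It is also exchangeable, meaning that its distribution is invariant under reordering.

We compare this with the experiment in which $T$ and $\pi$ are independent and uniform. There, all entries of the $C_j$ are independent fair bits. By (1), the density of our pair $(T,\pi)$ relative to that experiment is at most $e^k\binom nk\le n^k$. Thus the numbers
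$$d_j=k\ln2-H(C_{j+1}\mid C_1,\dots,C_j),\qquad 0\le j<n-k,$$
sum to at most $k\ln n$. They are nonnegative and, by exchangeability, nondecreasing. Consequently,
$$d_j\le 3k\ln n/n=\delta/4\qquad\text{for }j\le0.6n.\tag{2}$$

We need a second comparison. Let $r=\lfloor n/2\rfloor$, and fix $r$ of the columns and a set $K$ of at most $k/\ln n$ coordinates. The corresponding entries are determined by $T$ and by $|K|+r$ values of $\pi$. Their density relative to fair bits is therefore at most
$$e^k\,n^{|K|}\prod_{j=0}^{r-1}\frac{n-j}{n-k-j}\le e^{4k}.\tag{3}$$

By (2) and the pigeonhole principle, there is an $s$ with $s+m\le n^{0.9}$ and $d_{s+m}-d_s\le\delta n^{-0.3}$. Let $\theta=(C_1,\dots,C_s)$, and let $\mu_\theta$ be the conditional distribution of $C_{s+1}$ given $\theta$. We bound the expectations of three nonnegative functions of $\theta$.

First, the expected relative entropy of $(C_{s+1},\dots,C_{s+m})$ given $\theta$ with respect to $\mu_\theta^{\otimes m}$ equals
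$$\sum_{i=0}^{m-1}(d_{s+i}-d_s)\le m\delta n^{-0.3}=o(1).$$
By Lemma 13(b), the probability that $m$ independent samples from $\mu_\theta$ are not accepted has expectation $o(1)$.

Second, $\mathbb E\,\mathrm{KL}(\mu_\theta\|U)=d_s\le\delta/4$.

Third, let $Q_\theta$ maximize $U(Q)/2-\mu_\theta(Q)$ over narrow sets $Q$. The maximum is nonnegative, since the empty set is narrow. Let $W=(C_{s+1},\dots,C_{s+r})$. By exchangeability and (2), the mutual information between $\theta$ and $W$ is
$$H(\theta)-H(\theta\mid W)\le\sum_{i=0}^{s-1}d_{r+i}\le s\delta/4\le k.$$
Let $g(\theta,W)$ be $rU(Q_\theta)/2$ minus the number of columns of $W$ that lie in $Q_\theta$. If $\theta$ were fixed and $W$ uniform, we would have
$$\mathbb E e^g=e^{rU(Q_\theta)/2}\bigl(1-(1-1/e)U(Q_\theta)\bigr)^r\le1.$$
By (3), it follows that $\mathbb Ee^g\le e^{4k}$ under the product of the actual marginals of $\theta$ and $W$. Applying Lemma 13(a) to the joint distribution and this product gives
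$$r\,\mathbb E\bigl[U(Q_\theta)/2-\mu_\theta(Q_\theta)\bigr]=\mathbb Eg\le5k.$$
Thus the third expectation is at most $11k/n$.

By Markov's inequality, there is a value of $\theta$ at which each of the three functions is at most four times its expectation. Take $\mu=\mu_\theta$. ∎

Next, we replace $\mu$ by a distribution of a simple form.

**Lemma 16.** *There are up-sets $Q,B\subseteq\Omega$, a set $K\subseteq[k]$ with $|K|\le2k/\lambda$, and a distribution $\nu$ with density $f$ relative to $U$, such that:*

*(a) a list of $kb$ independent samples from $\nu$ is accepted with high probability;*

*(b) $U(B)\le9\delta$ and $f=0$ on $B$, while outside $B$ the function $f$ takes values in $[1,2\lambda]$ and agrees with a function of the coordinates in $K$;*

*(c) $q:=U(Q)\le2\cdot10^5\,k/n$, and every $J\subseteq[k]$ with $|J|\le2k/b$ satisfies*
$$\|f_J-1\|^2\le4\|(\mathbf 1_Q)_J-q\|^2+24\delta/\lambda.$$

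*Proof.* Let $Z$ be an up-set maximizing $U(Z)-\lambda\mu(Z)$, and put $\varepsilon=U(Z)$. Comparing $Z$ with $\emptyset$ and with $Z\cup Z'$ gives
$$\mu(Z)\le\varepsilon/\lambda,\qquad U(Z'\setminus Z)\le\lambda\mu(Z')\ \text{ for every up-set }Z'.\tag{4}$$
Lemma 13(a) with $g=-\mathbf 1_Z$ yields $-\mu(Z)\le\delta-\varepsilon/2$. Hence $\varepsilon\le3\delta$.

Write $z=\mathbf 1_Z$ and start with $K=\emptyset$. As long as some $J$ with $|J|\le2k/b$ satisfies $\|z_{K\cup J}-z_K\|^2>\varepsilon/\lambda^3$, replace $K$ by $K\cup J$. By orthogonality, each step increases $\|z_K\|^2$ by more than $\varepsilon/\lambda^3$. Since $\|z_K\|^2\le\varepsilon$, there are at most $\lambda^3$ steps. At the end, $|K|\le2k/\lambda$ and
$$\|z_{K\cup J}-z_K\|^2\le\varepsilon/\lambda^3\qquad\text{whenever }|J|\le2k/b.\tag{5}$$

Let $Q=\{z_K>1-1/\lambda\}$. This is a narrow up-set with $q\le2\varepsilon$ and $U(Q\setminus Z)\le q/\lambda$. Lemma 13(a) with $g=(\ln\lambda)\mathbf 1_{Q\setminus Z}$ gives
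$$\mu(Q\setminus Z)\le\frac{\delta+q}{\ln\lambda}\le\frac{7\delta}{0.001\ln n}=84000\,\frac kn.$$
By (4), $\mu(Z)=o(k/n)$. Lemma 15(c) now implies $q\le2\mu(Q)+88k/n\le2\cdot10^5\,k/n$.

Let $B=Z\cup Q$. Define $\varphi=1/\bigl((1-q)(1-z_K)\bigr)$ outside $Q$ and $\varphi=0$ on $Q$. Then $0\le\varphi\le2\lambda$, and $\varphi$ depends only on the coordinates in $K$. Put $f=\varphi\cdot(1-z)$. We have $f_K=(1-\mathbf 1_Q)/(1-q)$, so $f$ is a probability density. Part (b) follows from the construction.

For (c), note that $f_{K\cup J}-f_K=\varphi\cdot(z_K-z_{K\cup J})$. By (5), this function has squared norm at most $12\delta/\lambda$. Moreover,
$$f_J-1=(f_{K\cup J}-f_K)_J+\frac{q-(\mathbf 1_Q)_J}{1-q}.$$
Conditional expectation does not increase the norm, so (c) follows from $\|u+v\|^2\le2\|u\|^2+2\|v\|^2$.

For (a), (4) shows that every up-set $Z'$ satisfies
$$\nu(Z')\le2\lambda\,U(Z'\setminus Z)\le2\lambda^2\mu(Z').$$
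Let $\nu^\circ$ draw from $\nu$ with probability $1/(2\lambda^2)$ and return the zero vector otherwise. The only up-set containing the zero vector is $\Omega$, so $\nu^\circ(Z')\le\mu(Z')$ for all up-sets. By Lemmas 13(c) and 15(a), a list of $m$ independent samples from $\nu^\circ$ is accepted with high probability. Since $m/(2\lambda^2)=n^{0.598+o(1)}$ and $kb=n^{0.504+o(1)}$, with high probability at least $kb$ of these samples were drawn from $\nu$. Keeping the first $kb$ of them proves (a). ∎

The next lemma says that the *rows* of a matrix with columns drawn from $\nu$ can be hidden among uniform rows.

**Lemma 17.** *Let $N$ be a $k\times k$ matrix whose columns are independent samples from $\nu$. Form $k$ groups of $b$ rows each. In group $i$, put row $i$ of $N$ in an independent uniformly random position, and fill the other positions with independent uniform rows. The distribution of the resulting $kb\times k$ array is close to uniform.*

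*Proof.* A choice $\sigma\in[b]^k$ of one position per group selects a $k\times k$ submatrix of the array. The density $F$ of the array relative to the uniform distribution is the average over $\sigma$ of the product of $f$ over the columns of this submatrix.

Two independent choices agree on a random set $J$ of groups, which contains each group independently with probability $1/b$. In a uniform array, corresponding columns of the two submatrices agree on $J$ and are independent elsewhere. Therefore
$$\mathbb EF^2=\mathbb E_J\|f_J\|^{2k}\le\mathbb E_J\exp\bigl(k\|f_J-1\|^2\bigr).$$
It suffices to bound this by $1+o(1)$, since then $\mathbb E|F-1|=o(1)$.

By the Chernoff bound, $|J|>2k/b$ has probability at most $e^{-k/(3b)}=\exp(-n^{0.496+o(1)})$. For every $J$, Lemma 16(b) gives
$$k\|f_J-1\|^2\le2\lambda k\,\mathbb E_U|f-1|=4\lambda k\,U(B)\le n^{0.001+o(1)}.$$
Hence these large sets $J$ contribute $o(1)$.

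For the other sets we use Lemma 16(c). If $q=0$, it gives $k\|f_J-1\|^2=o(1)$ and we are done. Otherwise, let $d=(\ln n)/10$ and
$$w(J)=\sum_{A\subseteq J,\ |A|>d}\widehat{\mathbf 1_Q}(A)^2.$$
By Lemma 13(d), the squared coefficients with $|A|\le d$ sum to at most $3^dq^{3/2}\le n^{0.11-0.75+o(1)}=o(1/k)$. Thus $k\|f_J-1\|^2\le4kw(J)+o(1)$, uniformly for $|J|\le2k/b$.

We have $0\le w(J)\le q$ and $\mathbb Ew(J)\le b^{-d}q$. By convexity of the exponential function,
$$\mathbb Ee^{4kw(J)}\le1+b^{-d}e^{4kq}.$$
Finally, $b^{-d}\le\exp(-4\cdot10^{-4}\ln^2n)$, whereas $4kq\le8\cdot10^5k^2/n\le8\cdot10^{-5}\ln^2n$. The right-hand side is therefore $1+o(1)$. ∎

We now define the repair operation. Let $\beta=U(B)$. If $\beta>0$, let $\kappa$ be the distribution whose density is $(f-1)/\beta$ outside $B$ and $0$ on $B$. The operation $\Psi$ replaces every column that lies in $B$ by an independent sample from $\kappa$. It turns independent uniform columns into independent samples from $\nu$. If $\beta=0$, then $\nu=U$, and we let $\Psi$ be the identity.

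**Lemma 18.** *Let $M$ be a uniform $k\times k$ matrix, and let $M'=\Psi\bigl(\Psi(M^*)^*\bigr)$. The distributions of $M'$ and $(M')^*$ are close.*

*Proof.* We may assume $\beta>0$. Call a column *bad* if it lies in $B$, and a row *bad* if its complement lies in $B$. Let $I$ and $J$ be the index sets of the bad rows and bad columns of $M$. The matrix $M'$ is obtained by first replacing the rows in $I$ with complemented samples from $\kappa$, and then repairing the columns that are bad at that point.

For $A\subseteq[k]$, let $\partial_A$ be the set of vectors whose membership in $B$ can be changed by altering coordinates in $A$. This set grows with $A$, and membership in it does not depend on the coordinates in $A$.

Fix $j\in[k]$. Let $I_j\supseteq I$ be the set of rows that are bad for at least one value of their $j$-th entry. The set $I_j$ is independent of column $j$. It contains each row independently with the same probability $\eta\le2\beta\le n^{-1/2+o(1)}$.

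**Claim.** $\mathbb E\,U(\partial_{I_j})\le n^{-3/4+o(1)}$, uniformly in $j$.

*Proof of Claim.* Since $B$ is an up-set, a vector lies in $\partial_A$ exactly if setting its coordinates in $A$ to $1$ gives a member of $B$ and setting them to $0$ does not. Hence
$$\mathbb E\,U(\partial_{I_j})=U_+(B)-U_-(B),$$
where under $U_\pm$ the coordinates independently equal $1$ with probability $(1\pm\eta)/2$.

Consider a vector with $k/2+h$ ones, where $|h|\le\sqrt k\ln n$. At this vector, the density of $U_\pm$ relative to $U$ is
$$(1-\eta^2)^{k/2}\left(\frac{1+\eta}{1-\eta}\right)^{\pm h}=1+O\bigl(\eta^2k+\eta\sqrt k\ln n\bigr)=1+O\bigl(n^{-1/4+o(1)}\bigr).$$
Since $\eta k=O(\ln^3n)$, the Chernoff bound shows that all other vectors have total probability $e^{-\Omega(\ln^2n)}$ under $U_\pm$. The difference above is thus at most $\beta n^{-1/4+o(1)}+e^{-\Omega(\ln^2n)}$. ∎

Since $I_j$ is independent of column $j$, and $\beta\kappa\le2\lambda U$, the Claim gives
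$$\Pr[\text{some column of }M\text{ lies in }\partial_I]\le\sum_j\mathbb E\,U(\partial_{I_j})=o(1),\tag{6}$$
$$\mathbb E\bigl[\,|J|\,\kappa(\partial_I)\bigr]\le\sum_j\beta\,\mathbb E\,\kappa(\partial_{I_j})\le2\lambda k\,n^{-3/4+o(1)}=o(1).\tag{7}$$
In addition,
$$\Pr[I\cap K\ne\emptyset]\le\beta|K|\le18k\delta/\lambda=o(1).\tag{8}$$

Given $M$, define a matrix $M''$ as follows, with all samples independent:

- entries outside the rows $I$ and outside the columns $J$ are those of $M$;
- each row in $I$ agrees, outside the columns $J$, with a complemented sample from $\kappa$;
- each column in $J$ agrees, outside the rows $I$, with a sample from $\kappa$;
- entries in $I\times J$ are fair bits.

This description is symmetric under $*$, and $M^*$ is uniform. Hence $M''$ and $(M'')^*$ have the same distribution. It remains to show that the distributions of $M'$ and $M''$ are close.

Fix an $M$ for which the events in (6) and (8) do not occur. Replacing the rows in $I$ does not change which columns are bad, so the second repair replaces exactly the columns in $J$. Thus $M''$ can be obtained from $M'$ by overwriting $I\times J$ with fair bits.

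Now consider a sample from $\kappa$ and condition on its coordinates outside $I$. Unless the sample lies in $\partial_I$, its coordinates in $I$ are already uniform, by Lemma 16(b) and because $I\cap K=\emptyset$. Overwriting them therefore changes the distribution of the sample by at most $\kappa(\partial_I)$ in total variation. So the distance between $M'$ and $M''$, given $M$, is at most $|J|\,\kappa(\partial_I)$. The lemma follows from (6)–(8). ∎

*Proof of Theorem 11.* Let $M$ be uniform and let $N=\Psi(M^*)$. The columns of $N$ are independent samples from $\nu$. Hide the rows of $N$ in an array as in Lemma 17, complement all $kb$ rows, and regard them as a list of vectors in $\Omega$. This list contains the columns of $N^*$, and its distribution is close to uniform.

Apply $\Psi$ to the whole list. The result is close to $kb$ independent samples from $\nu$, so it is accepted with high probability by Lemma 16(a). It contains the columns of $M'=\Psi(N^*)$. Hence $M'$ is accepted with high probability, and by Lemma 18 so is $(M')^*$. For large $n$, some matrix is therefore accepted together with its image under $*$. This contradicts Lemma 14, so (1) is impossible. ∎

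## 5 Discussion

We have shown that the best possible discriminative power of a group-strategyproof tournament solution is $\Theta(\sqrt n\log n)$ winners. Monotonicity, Condorcet-consistency, and Pareto optimality cost at most a constant factor in almost all tournaments. Stability, in contrast, forces $n/2$ winners on average (Brandt et al. 2018).

Theorem 11 also limits refinements by margin of victory, whatever the underlying solution. A refinement that typically keeps $o(\sqrt n\log n)$ alternatives can be manipulated by a coalition. By Proposition 1, it must also violate monotonicity or the strong superset property.

Our bounds are asymptotic, and we have not optimized the constants. Kelly's notion of preference is conservative, which makes the lower bound stronger and the guarantee for $\mathit{SH}$ weaker: the guarantee concerns voters who deviate only if no way of breaking ties can hurt them.

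Three questions remain open. The first is whether the lower bound holds when only single voters may deviate, since our proof uses large coalitions. The second is whether a monotonic solution with the strong superset property can select $o(n)$ alternatives. The third is whether the optimal order can be attained in polynomial time.

## A Proof of Theorem 10

Call $T$ *good* if it has a shield, has no nontrivial automorphism, and satisfies $\mathit{UC}(T)=V$. For each isomorphism class of good tournaments, fix a representative and a smallest shield of it. For good $T$, let $S(T)$ be the image of this shield under the unique isomorphism from the representative to $T$. Otherwise, let $S(T)=\mathit{UC}(T)$. Then $S$ is a tournament solution that refines $\mathit{UC}$, and it is group-strategyproof by Proposition 6.

Let $h=\sqrt n\ln n$. We may assume $p\ge100\ln n/\sqrt n$, since otherwise $n=O(h/p)$. Thus $ph\ge100\ln^2n$. We show that each of the following events fails with probability $o(1/n)$.

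1. $\mathit{UC}(T)=V$.
2. $T$ has no nontrivial automorphism.
3. If $|A|\le\log_2n$, $|\overline D(A)|\ge h$, and $w\notin A$, then $|\overline D(A\cup\{w\})|\ge p|\overline D(A)|/4$.

By counting paths of length two, event 1 fails with probability at most $n^2(1-p^2)^{n-2}$.

For event 2, consider a permutation $\pi$ that moves $s\ge2$ alternatives. It moves at least $s(n-2)/2$ unordered pairs. These pairs lie in orbits of length at least two, so they contain at least $s(n-2)/6$ disjoint couples $\{e,\pi(e)\}$. Independently, each couple is oriented consistently with $\pi$ with probability at most $1-p$. The failure probability is therefore at most $\sum_{s\ge2}n^se^{-ps(n-2)/6}$.

For event 3, fix $A$ and $w$, and reveal the edges incident to $A$. They determine $\overline D(A)$, while the edges between $w$ and $\overline D(A)\setminus\{w\}$ remain unrevealed. The Chernoff bound gives failure probability at most $e^{-p(h-1)/8}\le e^{-12\ln^2n}$. There are at most $e^{2\ln^2n}$ choices of $A$ and $w$.

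Assume that all three events occur. Let $u_j$ be the smallest number of common dominators of a $j$-set, so that $u_0=n$. Every nonempty set has a member that is dominated by at most half of the set, and hence $u_{j+1}\le u_j/2$. Let $t$ be the largest index with $u_t\ge h$. Then $t\le\log_2n$, and $t\ge1$ because $u_1\ge pn/4\ge h$. Event 3 gives $pu_t/4\le u_{t+1}<h$. Consequently,
$$u_t<4h/p\qquad\text{and}\qquad u_{t+1}\ge ph/4.$$

Choose a $t$-set $L$ with $|\overline D(L)|=u_t$. Sample $\lceil4n(t+2)\ln n/(ph)\rceil=O(h/p)$ alternatives independently and uniformly. The sample contains no common dominator of a given $(t+1)$-set with probability at most $n^{-(t+2)}$. Hence some sample $R$ contains a common dominator of every such set. The set $L\cup\overline D(L)\cup R$ is then a $t$-shield of size $O(h/p)$. It follows that $T$ is good and $|S(T)|=O(\sqrt n\log n/p)$. ∎
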